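\documentclass{epl}
\usepackage{amsmath,amssymb}

\title{Finite-time gravitational decoherence of arbitrary planetary motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Finite-time gravitational decoherence}
\institute{}
\rec{}{}

\begin{document}

\maketitle

\begin{abstract}
We determine the time after which a stochastic background of gravitational waves has destroyed the coherence of any quantum state of a planetary motion. The orbit may be eccentric, the superposition may be as large as the orbit, and the Kepler dynamics is not linearized. Up to an error which we bound in trace norm, a single qubit survives, carried by pairs of diametrically opposite motions. The threshold time is sharp and is fixed by two moments of the noise spectrum. It is about $36\,\mu$s for the Moon in the plateau model of the galactic background.
\end{abstract}

Decoherence is usually quantified by a rate, at which the interference between two chosen motions fades away \cite{Zeh70,Joos85}. Such a rate depends on the chosen pair and vanishes when the two motions approach each other. It cannot tell when a system has lost its quantum properties whatever its preparation. A criterion which does is that the system should be unable to retain entanglement with anything else. Its evolution can then be imitated by measuring it and preparing a new state from the classical record \cite{Horodecki03,Holevo08}.

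For planetary motions, Reynaud, Maia Neto, Lambrecht and Jaekel found that the galactic background of gravitational waves is a far stronger source of decoherence than electromagnetic radiation \cite{Reynaud01,Reynaud02}. Their rate applies to two prescribed neighbouring motions on one circular orbit, in the limit of long times. Later studies have treated interferometer paths \cite{Lamine06,Kanno21} and master equations for free or harmonically bound masses in a graviton bath \cite{Toros24,Cho25,Angeli26,Buza26}. For eccentric binaries, the classical diffusion of all six orbital elements is known \cite{Blas22,Caputo26}.

Times independent of the initial state have been obtained for linear systems. Di\'osi and Kiefer showed that white noise turns every state of a free particle into a mixture of Gaussian packets in a finite time \cite{Diosi02}, and related thresholds exist for other quadratic Hamiltonians and for baths with memory \cite{Brodier04,Maniscalco07}. For anharmonic potentials, Hern\'andez, Ranard and Riedel proved that the evolution stays close to a classical one \cite{Hernandez23}. Their theorem requires Markovian diffusion in all directions of phase space and an initial state which is already a mixture of small packets. A planetary superposition driven by gravitational waves meets none of these sets of hypotheses.

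In this letter we obtain a state-independent decoherence time for the quantum Kepler problem and prove that it is optimal. We first evaluate it for neighbouring motions, by an elementary use of the theory of Gaussian channels. We then show that the same time governs superpositions extending over the whole orbit. To our knowledge this result is new, as is the reduction to small packets which proves it.

We keep the tidal coupling of \cite{Reynaud01}. With $m$ the reduced mass, $x$ the proper relative position and primes standing for time derivatives, the Hamiltonian at time $s$ is
\begin{equation}
H=\frac{p^2}{2m}+V(x)-\frac m2\,x\cdot E(s)\,x \qquad E_{ij}=\frac12 h_{ij}''
\label{H}
\end{equation}
The background is classical, Gaussian, stationary, isotropic and unpolarized, and independent of the initial state. In terms of the spectrum $C_{hh}$ of $h_{12}$,
\begin{gather}
\langle E_{ij}(s)E_{kl}(0)\rangle=\delta_{ijkl}K(s) \qquad
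\delta_{ijkl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl} \nonumber\\
K(s)=\int\frac{{\rm d}\omega}{2\pi}\frac{\omega^4}{4}C_{hh}[\omega]e^{-i\omega s} \qquad
\kappa_n=\int\frac{{\rm d}\omega}{2\pi}\frac{\omega^{4+2n}}{4}C_{hh}[\omega]
\end{gather}
The spectrum is arbitrary as long as $\kappa_0,\kappa_1,\kappa_2$ are finite. The interaction lasts from $s=-t/2$ to $s=t/2$. We call $U$ the propagator for one realization of the noise and $\Phi(\varrho)=\langle U\varrho U^\dagger\rangle$ the averaged evolution.

We consider orbits lying in a shell $\rho\le|x|\le\rho_+$, with $\rho_+\ge2\rho$, and put $\Omega^2=GM/\rho^3$, where $M$ is the total mass. The potential is Newton's, with its singularity smoothly rounded off inside $|x|<\rho/2$. We use only the properties
\begin{equation}
V(-x)=V(x)\qquad |\nabla^2V|\lesssim m\Omega^2\qquad |\nabla^3V|\lesssim m\Omega^2/\rho
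\label{V}
\end{equation}
where $\nabla^nV$ is the tensor of $n$th derivatives, and we allow $V$ to depend on time. The symbols $\lesssim$ and $O(\cdot)$ hide pure numbers which depend only on $\rho_+/\rho$ and on the shape of the rounding.

The motion may be entangled with an arbitrary inert ancilla, which also accounts for mixed states. A joint state $\psi$ is called admissible if it is supported in the shell and satisfies $\|p^2\psi\|\le(2m\Omega\rho)^2$. This allows superpositions of packets on all the bound orbits contained in the shell, with different phases, planes, energies and eccentricities.

We begin with motions close to a classical noiseless trajectory $X(s)$. Expanding $V$ to second order and the tidal term to first order in $\xi=x-X$ gives a linear system driven by the force $mEX$. To each solution $\zeta$ of $m\zeta''=-\nabla^2V(X)\zeta$ we associate the observable $O_\zeta=m(\zeta\cdot\xi'-\zeta'\cdot\xi)$. It is conserved without noise, and the noise shifts it by $\Delta S_\zeta$:
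\begin{equation}
\Delta S_\zeta=m\int_{-t/2}^{t/2}{\rm d}s\ \zeta\cdot EX \qquad
[O_\zeta,O_{\tilde\zeta}]=i\hbar W \qquad W=m(\zeta\cdot\tilde\zeta'-\zeta'\cdot\tilde\zeta)
\label{DS}
\end{equation}
For a circular orbit of radius $\rho$ and a tangential $\zeta$ of length $\Delta x$, the integrand $m\zeta\cdot EX$ has the correlation function $m^2\rho^2\Delta x^2K(s)\cos2\Omega s$. At long times $\langle\Delta S_\zeta^2\rangle$ is then $2D_{\rm gr}\Delta x^2t$ with $D_{\rm gr}=2m^2\rho^2\Omega^4C_{hh}[2\Omega]$, which is the result of \cite{Reynaud01}.

All six directions of phase space have now to be treated together. The linearized evolution is a unitary map combined with a Gaussian random displacement, whose covariance has the smallest symplectic eigenvalue
\begin{equation}
\nu=\min_{\zeta,\tilde\zeta}\frac{\sqrt{\langle\Delta S_\zeta^2\rangle\langle\Delta S_{\tilde\zeta}^2\rangle}}{|W|}
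\label{nu}
\end{equation}
It breaks all entanglement when $\nu\ge\hbar$ \cite{Holevo08}. Indeed, in suitable canonical coordinates the displacement then contains an independent part of variance $\hbar$ on every coordinate. This part acts as a measurement in the basis of coherent states followed by preparation of the state found.

To evaluate $\nu$ we single out the matrices $g_0=E(0)/\sqrt{\kappa_0}$ and $g_1=E'(0)/\sqrt{\kappa_1}$. They are independent and each has covariance $\delta_{ijkl}$. Gaussian regression gives
\begin{equation}
E=f_0g_0+f_1g_1+\tilde E \qquad f_0=K/\sqrt{\kappa_0}\qquad f_1=-K'/\sqrt{\kappa_1}
\label{split}
\end{equation}
with $\tilde E$ independent of $g_0,g_1$. Since $\tilde E(0)=\tilde E'(0)=0$, the maximum of $|\tilde E|$ during the interaction has an rms value $O(\sqrt{\kappa_2}\,t^2)$. The small parameters of the problem are
\begin{equation}
\theta=\frac{\sqrt{\kappa_0}}{\Omega^2}\qquad
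\eta=\Omega\sqrt{\frac{\kappa_0}{\kappa_1}}+t\sqrt{\frac{\kappa_2}{\kappa_1}}
\end{equation}
Small $\theta$ means that the noise is weak compared with the Newtonian gradient. Small $\eta$ means that its correlation time lies between $t$ and the orbital period. From $\kappa_1^2\le\kappa_0\kappa_2$ we get $\Omega t\le\eta^2$ and, by expanding $K$,
\begin{equation}
a_0\equiv\int{\rm d}s\,f_0=\sqrt{\kappa_0}\,t\left(1+O(\eta^2)\right)\qquad
a_1\equiv\int{\rm d}s\,\frac st f_1=\frac{\sqrt{\kappa_1}\,t^2}{12}\left(1+O(\eta^2)\right)
\label{a}
\end{equation}

Let $r=|X(0)|$ be of order $\rho$ and let the speed be at most $w\Omega\rho$, with $w\ge1$. With $\alpha=\zeta(0)$ and $\beta=t\zeta'(0)$, we have $\zeta=\alpha+\beta s/t+O(\Omega^2t^2)(|\alpha|+|\beta|)$ and $W=m(\alpha\cdot\tilde\beta-\beta\cdot\tilde\alpha)/t$. As $f_0$ is even and $f_1$ odd, the first two terms of (\ref{split}) produce
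\begin{equation}
\Delta S_\zeta=ma_0\,\alpha\cdot g_0X(0)+ma_1\,\beta\cdot g_1X(0)
\label{DS2}
\end{equation}
up to an rms error $O(m\rho a_0w\Omega t)(|\alpha|+|\beta|)$. The variance of $\alpha\cdot g_0X$ is $|\alpha|^2|X|^2+(\alpha\cdot X)^2/3$. The minimum in (\ref{nu}) is therefore reached for directions perpendicular to $X(0)$, and
\begin{equation}
\nu=mr^2a_0a_1t\left(1+O(w\Omega t\,a_0/a_1)\right)
\label{nu2}
\end{equation}
Here $\Omega ta_0/a_1\lesssim\eta$, and including $\tilde E$ would add a relative error $O(\eta)$. For $r=\rho$, the value $\nu=\hbar$ is thus reached at
\begin{equation}
t_*=\left(\frac{12\,\hbar}{m\rho^2\sqrt{\kappa_0\kappa_1}}\right)^{1/4}
\label{tstar}
\end{equation}

This calculation says nothing yet about large superpositions. For the Moon, the neglected cubic term of $V$ already produces phases of order unity, during the time $t_*$, across a packet of $10^{-11}\,$m. Our main result concerns the exact evolution $\Phi$. We recall that a state has Schmidt number at most 2 when it is a mixture of vectors of Schmidt rank at most 2, so that its entanglement can be stored in one qubit \cite{Terhal00}. Let $0<\gamma<1$, suppose $L=\ln(m\rho^2\Omega/\hbar)\ge1$, and define
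\begin{equation}
\varepsilon=\sqrt{\Omega t}+L\,\Omega t+\theta+(\eta/\gamma)^4
\label{eps}
\end{equation}

\emph{(a) If $t\ge(1+\gamma)t_*$, every admissible state evolves to within $O(\varepsilon)$, in trace norm, of a state of Schmidt number at most 2.}

\emph{(b) If the initial state also has a definite parity, or is confined to a half-space $e\cdot x\ge\rho/10$ with $e$ a unit vector, it evolves to within $O(\varepsilon)$ of a separable state.}

\emph{(c) Both statements are optimal in the limit of small $\theta$ and $\eta$. One qubit does survive in (a). At $t=(1-\gamma)t_*$, some admissible state confined to a half-space remains at a distance from all separable states which is bounded below by a positive function of $\gamma$.}

\emph{(d) Statements (a) and (b) persist for all durations longer than $t$, with the same $\varepsilon$, if the spectrum has the following floor for some integer $\mu$, where $c_\mu$ is a sufficiently large number depending only on $\mu$:}
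\begin{equation}
C_{hh}[\omega]\ge c_\mu\,\frac{\hbar t^2}{m\rho^2}\,(1+\omega^2t^2)^{-\mu}
\label{floor}
\end{equation}

The idea of the proof is that the noise hides the disturbance caused by coarse measurements made at the initial time. We insert a sequence of such measurements, each twice as fine as the preceding one, until the state has been cut into packets small enough for (\ref{nu2}) to apply.

We may suppose $\theta$ and $\eta/\gamma$ smaller than any fixed number, since (a) and (b) are otherwise empty. Then $m\rho^2a_0a_1t\ge(1+\gamma)\hbar$. Writing each $g_j$ as a combination of two independent Gaussian matrices, and transferring one of them to $\tilde E$, we scale down $f_0$ and $f_1$ by a common factor until this is an equality. Except with probability $O(\theta^2)$, we have $|\tilde E|\le\Omega^2$ throughout the interaction. We fix such a realization of $\tilde E$ and absorb it into $V$, which preserves (\ref{V}). The final average over $\tilde E$ is harmless, because the sets of states in (a) and (b) are convex. From now on $E=f_0g_0+f_1g_1$, with $f_0$ even, $f_1$ odd, and
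\begin{equation}
|f_j|\lesssim\frac{a_j}t\qquad a_1\le a_0\lesssim\theta\Omega^2t\qquad
\Omega t\,\frac{a_0}{a_1}\lesssim\eta\qquad m\rho^2a_0a_1t=(1+\gamma)\hbar
\label{core}
\end{equation}
No other property of $f_0,f_1$ will be used. The typical displacement due to this noise is $\lambda=\rho a_0t$, and (\ref{core}) implies
\begin{equation}
\lambda\lesssim\theta\rho\,\Omega^2t^2\qquad \frac{\hbar}{m\rho a_j}\le\lambda\qquad \frac{\hbar t}m\le\lambda^2
\label{lambda}
\end{equation}

The first tool is Gaussian integration by parts, familiar in the theory of random forces \cite{Novikov65} and in proofs of smoothness for classical diffusions \cite{Bismut81}. For a symmetric traceless matrix $B$, the derivative of $U$ with respect to $g_j$ in the direction $B$ is $(im/2\hbar)UA_j$, where $A_j=\int{\rm d}s\,f_j(s)\,x(s)\cdot Bx(s)$ is built on Heisenberg operators. Hence
\begin{equation}
\frac{im}{2\hbar}\left\langle U[A_j,\varrho]U^\dagger\right\rangle
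=\frac12\left\langle{\rm tr}(Bg_j)\,U\varrho U^\dagger\right\rangle
\end{equation}
Suppose that $A_j$ is the sum of a number, an operator $Z$ independent of the noise, and a remainder $R$. For $\varrho=|\psi\rangle\langle\psi|$ with $\|\psi\|=1$, we deduce the trace-norm bound
\begin{equation}
\|\Phi([Z,\varrho])\|_1\lesssim\frac\hbar m|B|+\langle\|R\psi\|\rangle
\label{ibp}
\end{equation}
These manipulations are made on Schwartz functions, which are preserved by the evolution in a smooth potential with bounded derivatives of order two and higher \cite{Fujiwara79}. The bounds extend by density.

The second tool controls the size of a state under the exact dynamics. For any noiseless trajectory $X(s)$ and any $\tau$ between $t$ and $1/\Omega$, put $\xi(s)=x(s)-X(s)$ and define the size $\ell(s)$ by
\begin{equation}
\ell^2=\|N\psi\|\qquad N=|\xi|^2+\tau^2|\xi'|^2\qquad
\xi''=-\frac{\nabla V(x)-\nabla V(X)}m+Ex
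\label{size}
\end{equation}
Since $N$ is a harmonic oscillator Hamiltonian, a product of two components of $(\xi,\tau\xi')$, in any order, has a norm $O(\ell^2)$ on $\psi$, and a single component has a norm $O(\ell)$. With $|g|=|g_0|+|g_1|$, the acceleration $\xi''$ is a function of $x$ whose gradient is $O(\Omega^2)(1+|g|)$ and whose value at $x=X$ is $O(|g||X|a_0/t)$. Substituting in $N'=\xi\cdot\xi'+\xi'\cdot\xi+\tau^2(\xi'\cdot\xi''+\xi''\cdot\xi')$ gives $(\ell^2)'\lesssim(1+|g|)\ell^2/\tau+\tau|g||X|a_0\ell/t$. By Gronwall's lemma,
\begin{equation}
\ell(s)\lesssim e^{O(|g|)}\left(\ell+\tau a_0\max|X|\right)
\label{gronwall}
\end{equation}
From here on, quantities without a time argument refer to the initial time. All moments of the exponential factor are bounded, so that it disappears from averaged estimates.

We apply these tools twice. First take $\tau=1/\Omega$ and $X(s)=0$, which is a trajectory because $V$ is even. The time derivative of $x(s)\cdot Bx(s)$ has a mean norm $O(|B|\Omega\ell^2)$ on $\psi$. Equation (\ref{ibp}) with $j=0$ and $Z=a_0\,x\cdot Bx$ then gives, with the help of (\ref{lambda}),
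\begin{equation}
\|\Phi([x\cdot Bx,\varrho])\|_1\lesssim|B|\left(\rho\lambda+\Omega t\,\ell^2\right)
\label{coarse}
\end{equation}

Next take $\tau=t$ and a trajectory whose initial data satisfy
\begin{equation}
\rho/2\le|X|\le2\rho_+\qquad t|X'|\le\rho
\label{good}
\end{equation}
Then $|X(s)-X|\lesssim t|X'|+\rho\Omega^2t^2$, and (\ref{gronwall}) bounds the size by $O(\ell+\lambda)$. Integrating (\ref{size}) twice shows that $\xi(s)$ differs from $\xi+(s+t/2)\xi'$ by an operator of mean norm $O(\lambda+\Omega^2t^2\ell)$ on $\psi$. Given a unit vector $b$, choose
\begin{equation}
B=bn^{\rm T}+nb^{\rm T}-\tfrac12(b\cdot n)(1+nn^{\rm T})\qquad n=X/|X|
\end{equation}
This matrix is traceless and $BX=|X|b$. Expanding $x(s)\cdot Bx(s)$ in powers of $\xi(s)$, we find that $A_0$ and $A_1$ have the form required in (\ref{ibp}), with
\begin{gather}
Z_0=2a_0|X|\,b\cdot(\xi+t\xi'/2)\qquad Z_1=2a_1|X|\,b\cdot t\xi' \nonumber\\
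\langle\|R_j\psi\|\rangle\lesssim a_j\rho\,\Delta\qquad
\Delta=\lambda+\ell\left(\Omega^2t^2+\frac{t|X'|}\rho+\frac\ell\rho\right)
\end{gather}
The remainder collects the error on $\xi(s)$, the drift of $X(s)$ and the term $\xi(s)\cdot B\xi(s)$. Using (\ref{lambda}) once more, we obtain for every component $z$ of $x$ or of $tx'=tp/m$
\begin{equation}
\|\Phi([z,\varrho])\|_1\lesssim\Delta
\label{fine}
\end{equation}
The nonlinearity enters this bound through the ratio $\ell/\rho$, and not through a phase divided by $\hbar$. This is why it can be used at macroscopic scales.

Bounds on commutators allow measurements to be inserted. A Gaussian measurement of commuting observables $z$ with resolution $\sigma$ and outcome $y$ multiplies the state by a normalized factor $\exp(-|z-y|^2/4\sigma^2)$. If the outcome is ignored, it acts as the random unitary $e^{ik\cdot z}$, with $k$ Gaussian of rms value $1/2\sigma$ per component. The final state is thus changed, in trace norm, by at most the average over $k$ of
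\begin{equation}
\int_0^1{\rm d}u\ \left\|\Phi\left(\left[k\cdot z,\,e^{iuk\cdot z}\varrho\,e^{-iuk\cdot z}\right]\right)\right\|_1
\label{cost}
\end{equation}
We call this change the cost of the measurement.

The first measurement bears on the five components of $q(x)=xx^{\rm T}-|x|^2/3$, with resolution $\rho\ell_0$, where $\ell_0=\rho\sqrt{\Omega t}$. The unitaries in (\ref{cost}) are $e^{iux\cdot Bx}$, with $|B|$ of order $1/\rho\ell_0$. They add a momentum $2u\hbar Bx$, and $\hbar/\ell_0\lesssim m\Omega\rho$ by (\ref{lambda}). The size entering (\ref{coarse}) is therefore $O(\rho)(1+\rho\ell_0|B|)$, and the cost is $O(\rho\Omega t/\ell_0)=O(\sqrt{\Omega t})$.

This measurement locates $x$ only up to its sign, as is seen from
\begin{equation}
|q(x)-q(X)|^2=\tfrac12|x-X|^2|x+X|^2+\tfrac16\left(|x|^2-|X|^2\right)^2
\label{q}
\end{equation}
Let $\psi_y$ be the unnormalized state for the outcome $y$, and let $X$ be a point of the shell minimizing $|q(X)-y|$. Then $|q(x)-q(X)|\le2|q(x)-y|$ on the shell. Take a fixed smooth step function $\chi$ of the variable $x\cdot X/\rho|X|$, which vanishes below $-1/2$ and satisfies $0\le\chi\le1$ and $\chi(x)+\chi(-x)=1$. With $\Pi$ the parity operator, we introduce an auxiliary qubit and set
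\begin{equation}
\varphi_y=\chi\psi_y\otimes|0\rangle+\chi\Pi\psi_y\otimes|1\rangle\qquad
J\left(\phi_0\otimes|0\rangle+\phi_1\otimes|1\rangle\right)=\phi_0+\Pi\phi_1
\label{J}
\end{equation}
We have $J\varphi_y=\psi_y$, $\|\varphi_y\|\le\|\psi_y\|$ and $\|J\|^2=2$. Moreover $UJ=JU$, because $H$ is even. We may thus evolve the $\varphi_y$, with the qubit counted as part of the ancilla, and apply $J$ at the end. This at most doubles the errors.

On the support of $\chi$ we have $|x+X|\ge\rho/2$, so that (\ref{q}) gives $|x-X|\lesssim|q(x)-y|/\rho$. Let means over outcomes be weighted by the squared norms of the vectors. The mean of $|x-X|^4$ is then $O(\ell_0^4)$. Each derivative of $\chi$ or of the Gaussian factor contributes $O(1/\ell_0)$ in mean, so that the mean of $|p|^4$ is still $O(m\Omega\rho)^4$. Consequently, for $\tau=t$ and the initial data $X$ and $X'=0$, the mean of $\ell^4$ is $O(\ell_0^4)$.

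We now perform the stages $i=1,\dots,I$. Stage $i$ measures $x$ and then $tx'$, both with resolution $\ell_i=2^{-i}\ell_0$, and its outcomes define the new initial data $X$ and $tX'$. We choose for $I$ the last index with $\ell_I\ge\lambda/\sqrt{\Omega t}$, so that $1\le I\lesssim L$ by (\ref{lambda}).

In the linear meter model of such measurements \cite{Arthurs65}, the final differences $x-X$ and $t(x'-X')$ involve only the initial variables of the meters. They consist of reading errors of order $\ell_i$ and of a back action of order $\hbar t/m\ell_i\le\ell_i$. Whatever the incoming state, all their moments are therefore those of a Gaussian state of size $O(\ell_i)$. For the same reason, the outcomes of stage $i$ are distributed as $x$ and $tx'$ were in the ensemble $\varphi_y$, up to added Gaussian errors of order $\ell_i$. In fourth-power mean, the distance of $X$ from the shell is thus $O(\ell_i)$, and $t|X'|$ is $O(\ell_i+\rho\Omega t)$.

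The cost of stage $i+1$ is evaluated separately for each outcome of the earlier stages. Outcomes violating (\ref{good}) have a probability $O(\ell_i/\rho+\Omega t)^4$ and cost at most 2. For the others we use (\ref{fine}) in (\ref{cost}), noting that $e^{iuk\cdot z}$ displaces the state only by $O(|k|\hbar t/m)$. With the Cauchy--Schwarz inequality, the mean of $|k|\Delta$ is $O(\lambda/\ell_i+\Omega t+\ell_i/\rho)$. The total cost is therefore of order
\begin{equation}
\sum_{i=0}^{I-1}\left(\frac\lambda{\ell_i}+\Omega t+\frac{\ell_i}\rho\right)
\lesssim\frac\lambda{\ell_I}+I\,\Omega t+\frac{\ell_0}\rho\lesssim\sqrt{\Omega t}+L\,\Omega t
\label{sum}
\end{equation}

Each final packet can now be evolved with the Hamiltonian linearized around its own trajectory. The neglected terms are $O(m\Omega^2|\xi|^3/\rho)$ and $\frac m2\xi\cdot E\xi$. In the linearized evolution, $\xi(s)$ is a combination of $\xi$ and $t\xi'$ with bounded coefficients, plus a displacement $O(\lambda|g|)$. For outcomes satisfying (\ref{good}), Duhamel's formula thus bounds the mean error by a quantity of order
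\begin{equation}
\frac{mt}\hbar\left(\frac{\Omega^2\ell_I^3}\rho+\frac{a_0\ell_I^2}t\right)
\lesssim\frac{a_0^2}{\Omega a_1}\lesssim\theta\eta
\label{duhamel}
\end{equation}

We keep the outcomes for which $X$ lies within $c\gamma\rho$ of the shell and $|X'|\le c\gamma\Omega\rho/\eta$, where $c$ is a small number. Since $\ell_I\lesssim\rho\Omega t$, the others have a probability $O(\eta/\gamma)^4$. For those which are kept, (\ref{nu2}) and (\ref{core}) give $\nu\ge(1+\gamma)(1-O(c\gamma))\hbar\ge\hbar$.

The evolved ensemble is then, up to $O(\varepsilon)$, a mixture of product vectors $\phi\otimes(|0\rangle\otimes v_0+|1\rangle\otimes v_1)$, with $v_0,v_1$ in the ancilla. The map $J$ sends them to $\phi\otimes v_0+\Pi\phi\otimes v_1$, of Schmidt rank at most 2. Normalizing this mixture changes it by $O(\varepsilon)$, and (a) is proved.

If $\psi$ has a definite parity, the qubit in (\ref{J}) factorizes as $|0\rangle\pm|1\rangle$. Then $v_1=\pm v_0$ and the final vectors are products. If $\psi$ is confined to $e\cdot x\ge\rho/10$, we minimize $|q(X)-y|$ over that part of the shell. Then $|x+X|\ge\rho/5$ and no qubit is needed. This proves (b).

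We come to the optimality (c). Let $\phi$ be an admissible wave function confined to $e\cdot x\ge\rho/10$, and entangle it with an ancilla qubit as $\phi\otimes|0\rangle+\Pi\phi\otimes|1\rangle$. For each realization of the noise, this vector becomes $U\phi\otimes|0\rangle+\Pi U\phi\otimes|1\rangle$. The speed remains $O(\Omega\rho)$ by (\ref{gronwall}), so that $U\phi$ stays in $e\cdot x>0$ up to a mean norm $O(\Omega t+\theta)$. To this accuracy the sign of $e\cdot x$ remains maximally entangled with the ancilla. The same selection rule underlies the protected coherences found for an oscillator in the graviton vacuum \cite{Toros24,Buza26}.

For the time, take $t=(1-\gamma)t_*$, the full noise (\ref{split}), and a trajectory with $r=(1+\gamma/2)\rho$ and speed below $\Omega\rho$. Consider the two observables $O_\zeta$ defined by $(\alpha,\beta)=(b,0)$ and $(0,b)$, with $b$ perpendicular to $X(0)$. They can be rescaled into $Q$ and $P$, with $[Q,P]=i$, so that both receive the same variance. By (\ref{a}) and (\ref{DS2}) this variance is $(1+\gamma/2)^2(1-\gamma)^4(1+O(\eta))$, which is below $1-\gamma$ for small $\eta$.

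Separable states of this mode and an ancilla oscillator satisfy \cite{Duan00}
\begin{equation}
{\rm Var}(Q-Q_{\rm anc})+{\rm Var}(P+P_{\rm anc})\ge2
\end{equation}
We start from a two-mode squeezed state for which this sum is $\gamma$, the other two modes being in coherent states with the same scaling. After the linearized evolution the sum is at most $2-\gamma$. The final two-mode Gaussian state belongs to a compact family of entangled states determined by $\gamma$. Its distance from the closed set of separable states has therefore a positive lower bound depending only on $\gamma$. For fixed $\gamma$ the packet has a size of order $\rho\sqrt{\kappa_0}\,t_*^2$. Cutting its tails to make it admissible, and restoring the nonlinear terms as in (\ref{duhamel}), produce errors which vanish with $\theta$ and $\eta$. This completes (c).

Statement (d) needs a proof because a noise with memory could restore coherence later. Choose for $f_0$ and $f_1$ smooth even and odd bumps of fixed shape, supported in $|s|<t/2$, with $a_0=a_1=a$ and $m\rho^2a^2t=(1+\gamma)\hbar$. Let $F_j$ vanish for $s\ge t/2$, solve $F_j''=2f_j$ for $s\ge-t/2$, and be smoothly cut off between $-t/2$ and $-t$. It equals $at$ times a fixed smooth function of $s/t$ with compact support. The floor (\ref{floor}), with $c_\mu$ large enough, therefore gives
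\begin{equation}
\sum_{j=0,1}\int\frac{{\rm d}\omega}{2\pi}\frac{|F_j[\omega]|^2}{C_{hh}[\omega]}\le1
\end{equation}

By the Cauchy--Schwarz inequality, the covariance of $F_0g_0+F_1g_1$ is then dominated by that of $h$. Hence $h$ has the law of this process plus an independent Gaussian remainder. Domination implies $f_0^2\le\kappa_0$, so that (\ref{core}) holds. It also implies that the tidal field of the remainder has a mean squared maximum $O(\kappa_0+\kappa_1t^2)=O(\kappa_0)$ on $|s|\le t/2$. The proof of (a) and (b) thus applies for a fixed remainder. After $s=t/2$ the evolution no longer depends on $g_0,g_1$. It is a fixed unitary acting on the motion alone, which preserves trace distances and Schmidt numbers. Averaging over the remainder gives (d).

For a numerical estimate we use the plateau of \cite{Reynaud02}, $C_{hh}\simeq10^{-34}\,{\rm Hz}^{-1}$ between $10^{-6}\,$Hz and $\omega_{\rm c}/2\pi=10^{-4}\,$Hz. The lower edge is immaterial and
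\begin{equation}
\kappa_n=\frac{C_{hh}\,\omega_{\rm c}^{2n+5}}{4\pi(2n+5)}\qquad
t_*=\left(\frac{48\pi\sqrt{35}\,\hbar}{m\rho^2C_{hh}\,\omega_{\rm c}^6}\right)^{1/4}
\end{equation}
For the Moon, $m=7.3\times10^{22}\,$kg and $\rho=3.6\times10^8\,$m give $t_*\simeq36\,\mu$s. The other parameters are $\Omega t_*\simeq10^{-10}$, $L\simeq160$, $\theta\simeq10^{-15}$ and $\eta\simeq5.5\times10^{-3}$, so that $\varepsilon\simeq2\times10^{-5}$ at $t=1.1\,t_*$. We have not evaluated the pure number multiplying $\varepsilon$, but it has no influence on the coefficient in (\ref{tstar}). The floor (\ref{floor}) is a weak requirement. For $t=10\,$s, where $\varepsilon\simeq10^{-2}$, its scale $\hbar t^2/m\rho^2$ is $10^{-72}\,{\rm Hz}^{-1}$.

Any additional independent tidal field weaker than $\Omega^2$ can be absorbed into $V$. The value of $t_*$ obtained from one band, or from an isotropic part of the background, is therefore an upper bound for the whole. It cannot be inferred from the long-time rate. A white force with diffusion coefficient $D_{\rm gr}$ would give $\nu=D_{\rm gr}t^2/\sqrt3\,m$ and a threshold near $10^{-9}\,$s, too short by more than four orders of magnitude. The threshold is governed by the top of the band, and not by the resonance at $2\Omega$.

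The dominance over the cosmic microwave background found in \cite{Reynaud01} extends to the least affected direction of phase space. At $t_*$, the transverse deviation $\zeta=bs/t$ receives a variance $m^2\rho^2a_1^2\simeq3\times10^{-16}$ in SI units. The photon diffusion coefficient $D_{\rm em}\simeq5\times10^{-32}$, deduced from \cite{Reynaud01}, contributes $D_{\rm em}t_*/6$, which is $10^{21}$ times smaller.

These statements concern the model (\ref{H}), in which the system variables are the proper separation and its velocity, a choice discussed in \cite{Angeli26}. For the Moon $t_*$ is shorter than the light time between the two bodies. The mutual attraction, however, enters only the error terms, and the wavelengths of the plateau far exceed the orbit. As in \cite{Reynaud01} the waves are not monitored, since an observer who recorded them could undo their effect. We have not treated higher multipoles, which break parity for unequal masses and would act on the remaining qubit.

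In conclusion, the gravitational decoherence of a planetary motion has a sharp completion time, which does not depend on the quantum state. Beyond this time the orbit transmits only classical information, apart from one qubit which records on which side of the centre the body lies. Gravitational waves leave this qubit intact because they sense the quadrupole of the system, which is the same for two opposite positions.

\end{document}
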